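\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[left=3cm, right=3cm, top=2cm, bottom=3cm]{geometry}
\usepackage{hyperref}

\newcounter{theorems}
\newtheorem{prop}[theorems]{Proposition}
\newtheorem{lem}[theorems]{Lemma}
\newtheorem{cor}[theorems]{Corollary}
\newtheorem{mytheorem}{Theorem}
\newtheorem*{prob}{Problem}
\newtheorem*{connecting}{Connecting lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorems]{Definition}

\def\e{\varepsilon}
\def\rr{\mathbb R}
\def\V{\mathcal V}
\def\C{\mathcal C}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diag}{diag}

\title{Generic diffeomorphisms are chaotic away from the basins of their sinks}
\author{Claude}
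\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a dichotomy for $C^1$-generic diffeomorphisms of closed manifolds of any dimension. Outside the closure of the basins of sinks, Lebesgue almost every point has a positive upper Lyapunov exponent, and the top exponents of all invariant measures on all $\omega$-limit sets are locally uniformly positive. In particular, a generic point is attracted either to a sink or to a quasi-attractor on which the top exponent is bounded away from zero. We also show that if a homoclinic class carries measures with arbitrarily small top exponent, then its unstable manifold meets the basins of infinitely many sinks, and the Milnor attractor is Lyapunov unstable. These results follow from a capture lemma that requires no homoclinic tangency, no periodic orbit and no dominated splitting.
\end{abstract}

\section{Introduction}

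An attractor is meant to describe the future of most orbits, and the word ``most'' may refer either to measure or to category. Let $M$ be a closed Riemannian manifold of dimension $d\ge2$ and $F$ a diffeomorphism of $M$. The first reading leads to the following notion.

\begin{defin}[\cite{Milnor}]
The \emph{Milnor attractor} $A_M(F)$ is the smallest closed set containing $\omega(x)$ for Lebesgue almost every $x$.
\end{defin}

\begin{defin}
A compact invariant set is \emph{Lyapunov stable} if each of its neighborhoods contains the forward orbit of some smaller neighborhood. We call a Lyapunov stable chain recurrence class a \emph{quasi-attractor}.
\end{defin}

Quasi-attractors correspond to the second reading: C.~Bonatti and S.~Crovisier \cite{BC} proved that, for a $C^1$-generic diffeomorphism, the $\omega$-limit set of a generic point is a quasi-attractor.

One expects the attractors that are actually observed to be of two kinds: periodic sinks, and sets on which nearby orbits diverge exponentially. The divergence is measured by the following quantity.

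\begin{defin}
The \emph{top Lyapunov exponent} of an invariant probability measure $\mu$ is
$$\lambda^+(\mu)=\lim_{n\to\infty}\frac1n\int\log\|dF^n\|\,d\mu=\inf_{n\ge1}\frac1n\int\log\|dF^n\|\,d\mu .$$
\end{defin}

However, there is a third kind of attractor, which is neither periodic nor expanding, and genericity does not remove it. C.~Bonatti and L.~J.~D\'{\i}az \cite{BD} constructed, in dimension at least three, locally generic diffeomorphisms with uncountably many quasi-attractors that are adding machines. Some of these have only zero exponents. Can attractors of the third kind, taken together, attract the typical points of an open set? Our main result says that they cannot. Denote by $B(F)$ the union of the basins of all sinks of $F$.

\begin{mytheorem}\label{thm:main}
Let $F\in\Diff^1(M)$ be a Baire-generic diffeomorphism. Then for every point of $M\setminus\overline{B(F)}$ there are a neighborhood $V$ of this point and a number $\chi>0$ such that
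\begin{itemize}\setlength\itemsep{-0.1em}
\item[a)] for every $y\in V$, every invariant probability measure $\mu$ on $\omega(y)$ satisfies $\lambda^+(\mu)\ge\chi$;
\item[b)] for Lebesgue almost every $y\in V$ one has $\limsup\limits_{n\to\infty}\frac1n\log\|dF^n(y)\|\ge\chi/2$.
\end{itemize}
\end{mytheorem}

Thus an open and dense part of the phase space splits into two open sets. In the first one every orbit tends to a sink, and in the second one almost every orbit has a positive exponent. The diffeomorphism may have infinitely many sinks, and no form of hyperbolicity is assumed.

The second result concerns the stability of Milnor attractors. I.~Shilin \cite{Sh} proved that $A_M$ is generically Lyapunov unstable in domains with a persistent tangency associated with a sectionally dissipative saddle. His key step is a \emph{capture lemma}: by unfolding the tangency one can make the unstable manifold of the saddle enter the basin of a sink. We obtain the same conclusion from a hypothesis on invariant measures alone.

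\begin{mytheorem}\label{thm:inst}
Let $F\in\Diff^1(M)$ be a Baire-generic diffeomorphism and $p$ a periodic saddle of $F$. Suppose that the infimum of $\lambda^+$ over the invariant measures on the homoclinic class $H(p)$ is not positive. Then the unstable manifold of the orbit of $p$ meets the basins of infinitely many sinks accumulating to $H(p)$, and $A_M(F)$ is Lyapunov unstable.
\end{mytheorem}

Let us compare these statements with earlier work. By the ergodic closing lemma of R.~Ma\~n\'e \cite{Mane}, in the form given in \cite{ABC}, an ergodic measure of a generic diffeomorphism that has no positive exponent is a limit of sinks. This gives no control of the basins of these sinks. A priori the basins could be so thin that they miss a given unstable manifold, or all the orbits coming from a given open set. Excluding this possibility is the main point of the present paper.

The basins of generic attractors are well understood away from homoclinic bifurcations. J.~Yang \cite{Yang} showed that far from tangencies all quasi-attractors are homoclinic classes. S.~Crovisier and E.~Pujals \cite{CP} showed that far from tangencies and heterodimensional cycles the basins of hyperbolic attractors are dense. In the presence of tangencies, R.~Potrie \cite{Po} proved that a Lyapunov stable homoclinic class has a dominated splitting if it contains a dissipative periodic point, and that a one-dimensional dominating bundle of such a class is uniformly expanded; see also \cite{Wang}. The arguments in \cite{Sh, Po, Wang} rely on a periodic orbit or on a dominated splitting. The sets that we have to deal with may have neither.

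We should also say what is not proved here. Theorem~\ref{thm:main} gives no information on the points of the nowhere dense set $\partial B(F)$, and we do not know whether this set has zero measure. Theorem~\ref{thm:inst} does not settle the problem, posed in \cite{Sh}, of whether generic coexistence of infinitely many sinks always implies instability.

\section{Preliminaries}

A property is \emph{generic} if it holds on a residual subset of $\Diff^1(M)$. By a \emph{sink} we mean a hyperbolic attracting periodic orbit. We write $O(p)$ for the orbit of $p$. The \emph{homoclinic class} $H(p)$ of a saddle $p$ is the closure of the set of transverse intersections of $W^u(O(p))$ and $W^s(O(p))$; it is a transitive set. All invariant measures are probability measures. The exponent $\lambda^+(\mu)$ is the average of the top exponents of the ergodic components of $\mu$.

Our statements do not depend on the metric, so we assume that it is induced by an embedding of $M$ in a euclidean space.

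\begin{defin}
A diffeomorphism $h$ of $M$ is \emph{$\e$-small} if $|h(x)-x|\le\e$ and $|dh(x)v-v|\le\e|v|$ for all $x\in M$ and $v\in T_xM$.
\end{defin}

Every neighborhood of $F$ contains all the maps $G\circ h$ with $G$ close enough to $F$ and $h$ $\e$-small, provided that $\e$ is small enough.

We will repeatedly use the following observation. Given a countable family of open subsets of $\Diff^1(M)$, a generic diffeomorphism lies on the boundary of none of them. Recall also that, generically, all periodic orbits are hyperbolic.

The next theorem is needed only for periodic measures. We state it in the form of \cite{WX}.

\begin{connecting}[Hayashi, \cite{H}]
Let $z$ be a non-periodic point of $F$ and $\V$ a neighborhood of $F$. There is an integer $N$ such that every sufficiently small neighborhood $W_1$ of $z$ contains a neighborhood $W_2$ of $z$ with the following property. Let $x$ and $x'$ lie outside $\Delta=\bigcup_{j=0}^{N}F^j(W_1)$, and suppose that the forward orbit of $x$ and the backward orbit of $x'$ both meet $W_2$. Then there is $G\in\V$, equal to $F$ outside $\Delta$, such that $x'$ belongs to the forward $G$-orbit of $x$.
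\end{connecting}

\section{Sinks, exponents and the instability of attractors}\label{sec:red}

\subsection{The capture lemma}

\begin{lem}[capture lemma]\label{lem:capture}
For every $\e>0$ there is $\chi>0$ with the following property. Let $F\in\Diff^1(M)$, let $Y\subset M$ be a compact set, and let $\mu$ be an ergodic invariant measure such that
$$\lambda^+(\mu)<\chi,\qquad \mu(Y)=0,\qquad \supp\mu\subset\overline{\textstyle\bigcup_{n\ge0}F^n(Y)}.$$
If $\mu$ is carried by a periodic orbit, assume that this orbit is hyperbolic. Let $W$ be a neighborhood of $\supp\mu$. Then there is an $\e$-small diffeomorphism $h$, equal to the identity near $Y$, such that $F\circ h$ has a sink that is contained in $W$ and whose basin meets $Y$.
\end{lem}

This lemma is proved in Section~\ref{sec:capture}. Note that $\chi$ does not depend on $F$.

\subsection{Reduction of the theorems to the capture lemma}

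\begin{proof}[Proof of Theorem~\ref{thm:main}\,a)]
For each $V$ in a countable base of the topology of $M$, the set $\C_V=\{G\colon V\cap B(G)\ne\emptyset\}$ is open. We may assume that $F$ is on the boundary of none of these sets. A point outside $\overline{B(F)}$ has a neighborhood $V$ from the base with $F\notin\overline{\C_V}$. Hence there are a neighborhood $\V$ of $F$ and $\e>0$ such that $G\circ h\notin\C_V$ whenever $G\in\V$ and $h$ is $\e$-small. Let $\chi$ be given by the capture lemma. We claim that
\begin{equation}\label{eq:adm}
\parbox{0.85\textwidth}{if $G\in\V$ has only hyperbolic periodic orbits and $y\in V$, then $\lambda^+(\mu)\ge\chi$ for every $G$-invariant measure $\mu$ on $\omega(y)$.}
\end{equation}

Suppose that $\lambda^+(\mu)<\chi$; we may take $\mu$ ergodic. If $y$ is not periodic, the capture lemma with $Y=\{y\}$ gives $G\circ h\in\C_V$. If $y$ is periodic, let $h$ fix $O(y)$ pointwise and have differential $e^{-2\chi}\,\mathrm{Id}$ along it. Such an $h$ can be taken $\e$-small if $\chi$ is small enough compared with $\e$. It turns $O(y)$ into a sink, so again $G\circ h\in\C_V$. Both cases are contradictory. This proves (\ref{eq:adm}), and statement a) is the case $G=F$.
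\end{proof}

Statement b) is deduced from (\ref{eq:adm}) in Section~\ref{sec:exp}.

\begin{proof}[Proof of Theorem~\ref{thm:inst}]
Let $k\ge1$, let $V$ belong to the countable base, and let $W$ be a finite union of elements of the base. Denote by $\C(k,V,W)$ the set of diffeomorphisms that have a hyperbolic point of period $k$ in $V$ whose orbit has an unstable manifold meeting the basin of a sink contained in $W$. These sets are open, and we may assume that $F$ is on the boundary of none of them.

Let $k$ be the period of $p$. Choose $V\ni p$ that contains no other point of period $k$, and let $W\supset H(p)$. Take for $Y$ a compact local unstable manifold of $O(p)$ with $F^{-1}(Y)\subset Y$. The closure of its forward orbit contains $H(p)$. By assumption, for every $\chi>0$ the class $H(p)$ carries an ergodic measure $\mu$ with $\lambda^+(\mu)<\chi$. For small $\chi$ this measure is not carried by $O(p)$, and so $\mu(Y)=0$ by Poincar\'e recurrence.

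The perturbation given by the capture lemma does not change $F$ near $Y$. Hence $F$ belongs to the closure of $\C(k,V,W)$, and therefore to $\C(k,V,W)$ itself. Since $W$ is arbitrary and no sink meets $H(p)$, we obtain the first statement.

The rest is the argument of \cite[Section 3]{Sh}. The set $A_M(F)$ is closed, contains all sinks, and contains no wandering points. In particular, it meets $H(p)$. If it were Lyapunov stable, it would contain the transitive set $H(p)$, and then also $W^u(O(p))$. But the points of $W^u(O(p))$ that lie in the basin of a sink are wandering.
\end{proof}

\subsection{Corollaries}

\begin{cor}\label{cor:generic}
Let $F\in\Diff^1(M)$ be generic. Then the $\omega$-limit set of a generic point is either a sink or a quasi-attractor on which $\inf\lambda^+>0$. Moreover, the points $y\notin B(F)$ such that $\inf\lambda^+\le0$ on $\omega(y)$ form a nowhere dense set.
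\end{cor}
\begin{proof}
By Theorem~\ref{thm:main}, these points lie in the boundary of the open set $B(F)$. It remains to apply the theorem of Bonatti and Crovisier quoted in the introduction.
\end{proof}

In particular, all the adding machines with zero exponents, taken together, attract a nowhere dense set.

\begin{cor}
Let $F\in\Diff^1(M)$ be generic and $p$ a saddle of $F$. If $H(p)$ is Lyapunov stable, or if $A_M(F)$ is Lyapunov stable, then $\inf\lambda^+>0$ on $H(p)$.
\end{cor}
\begin{proof}
A Lyapunov stable class $H(p)$ contains $W^u(O(p))$ and has no wandering points. So both cases follow from Theorem~\ref{thm:inst}.
\end{proof}

Corollary~\ref{cor:generic} suggests the following question.

\begin{prob}
Let $F\in\Diff^1(M)$ be generic. Is it true that Lebesgue almost every point of $M$ either is attracted to a sink or has a positive Lyapunov exponent?
\end{prob}

\section{Proof of the capture lemma}\label{sec:capture}

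\subsection{Idea of the proof}

Suppose that $\mu$ is not periodic. We cover most of $\mu$ by a tower of large height $N$. Distances grow by a factor of at most $e^{O(\chi N)}$ while an orbit climbs the tower. On the other hand, we will see that a suitably shaped cube in the base can be contracted by a factor $e^{cN}$, with $c$ independent of $\chi$. The perturbation that does this is supported in the images of a slightly larger cube.

We then choose a segment of a typical orbit that nearly closes up, and put a cube around each of its visits to the base. Every cube is contracted into the next one and the last cube into the first, so a sink appears.

There are two difficulties. First, the cubes must be disjoint, although the orbit may come very close to itself. This is solved by the choice of the segment in Section~\ref{sec:loop}. Second, an orbit coming from $Y$ may approach the cubes gradually and be deflected at their boundaries before it gets inside. This is solved in Section~\ref{sec:pass} by combining the contraction with Hayashi's shortcuts.

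In this section $C$ stands for various constants that depend only on $d$. We fix a number $\eta=\eta(d)<1/100$ so small that the integers $S=\lfloor 1/(50\eta)\rfloor$ and $k_*=\lceil\log_2(4/\eta)\rceil$ satisfy
\begin{equation}\label{eq:eta}
S>15^d,\qquad \frac{2\cdot15^d\,k_*}{S-15^d}<\frac1{10}.
\end{equation}

\subsection{Linear algebra}

The first lemma is a version of the algebraic lemma of C.~Pugh \cite{Pugh}. The point is that a definite \emph{proportion} of the times can be used for each coordinate. The first step of its proof is J.~Forster's isotropic position argument \cite{Fo}.

\begin{lem}\label{lem:cheap}
For every $\kappa>0$ there is $c=c(\kappa,d)>0$ such that the following holds for all large $N$. Let $|\cdot|_0,\dots,|\cdot|_{N-1}$ be euclidean norms on a $d$-dimensional space. Then there are
\begin{itemize}\setlength\itemsep{-0.1em}
\item a basis $e_1,\dots,e_d$, whose maximum norm we denote by $\|\cdot\|$,
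\item sets of indices $J_1<J_2<\dots<J_d$ of the same cardinality $n\ge cN$,
\item numbers $r_j>0$ and vectors $v_j$, for $j\in J=J_1\cup\dots\cup J_d$,
\end{itemize}
such that $\max_{j\in J} r_j=1$ and, with the notation $\|w\|_j=|w|_j/r_j$,
\begin{equation}\label{eq:cheap}
\|w\|\le\|w\|_j\ \text{ for all }w,\qquad \|v_j\|_j\le C,\qquad \|v_j-e_i\|\le\kappa\ \text{ for }j\in J_i.
\end{equation}
\end{lem}

\begin{proof}
Identify the space with $\rr^d$. Write the unit ball of $|\cdot|_j$ as $Q_j^{1/2}(D)$, where $D$ is the standard ball and $Q_j$ is positive definite. The function $A\mapsto\sum_j\log\tr(AQ_jA^T)$ is proper on $SL(d,\rr)$, so it has a minimum. After a change of coordinates the minimum is at the identity. The vanishing of the derivative then gives
$$\sum_j\frac{Q_j}{\tr Q_j}=\frac Nd\,\mathrm{Id}.$$
Put $s_j=(\tr Q_j)^{-1/2}$ and $E_j=\{|w|_j\le s_j\}$. Then $E_j\subset D$. For every unit vector $\xi$, the squares of the numbers $\max_{w\in E_j}\langle\xi,w\rangle\in[0,1]$ have mean value $1/d$. Hence at least $N/(2d)$ of the ellipsoids $E_j$ contain a vector $w$ with $\langle\xi,w\rangle\ge(2d)^{-1/2}$.

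We choose $e_1,\dots,e_d$ by induction. Apply the last statement to a unit vector $\xi$ orthogonal to $e_1,\dots,e_{i-1}$. By the pigeonhole principle, a proportion depending only on $\kappa$ and $d$ of the vectors $w$ so obtained lie within $\kappa/C$ of one of them. Call this vector $e_i$, and let $J_i'$ be the set of the corresponding indices. We have $e_i\in D$ and $|\det(e_1,\dots,e_d)|\ge(2d)^{-d/2}$. So $\|\cdot\|$ is at most $C$ times the standard norm, and (\ref{eq:cheap}) holds with $r_j=s_j/C$.

Each $J_i'$ has at least $dn$ elements, for some $n\ge cN$. Take the set whose $n$-th element is the smallest and keep its first $n$ elements. From the other sets delete the indices that do not exceed the last element kept; each of them loses at most $n$ elements. Continuing in this way and renumbering the basis, we get $J_1<\dots<J_d$.

Finally, multiplying all $e_i$, $v_j$ and $r_j$ by the same number preserves (\ref{eq:cheap}), so we can achieve $\max r_j=1$.
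\end{proof}

\begin{lem}\label{lem:contr}
If $\kappa=\kappa(d)$ is small enough, then for every $t\in(0,1)$ there are linear maps
$$A_jw=w-t\,\xi_j(w)\,v_j,\qquad |\xi_j(w)|\le2\|w\|\qquad(j\in J)$$
with the following property. Denote by $\Pi_j$ the composition of the maps $A_l$, $l<j$, and by $\Pi$ the composition of all of them, both taken in increasing order of the indices. Then
$$\|\Pi_j\|\le1+\eta/4,\qquad \|\Pi\|\le Ce^{-tn}.$$
\end{lem}

\begin{proof}
Let $\zeta_i$ be a covector $C\kappa$-close to the $i$-th coordinate function, and put $\xi_j=\zeta_i/\zeta_i(v_j)$ for $j\in J_i$. Each of the maps $A_j$, $j\in J_i$, multiplies $\zeta_i$ by $1-t$. So the composition of the first $l$ of them has the form
$$w\mapsto w-\bigl(1-(1-t)^l\bigr)\,\zeta_i(w)\,u,$$
where $u$ is a convex combination of the vectors $v_j/\zeta_i(v_j)$. In particular, $\zeta_i(u)=1$ and $\|u-e_i\|\le C\kappa$. It follows that every $\Pi_j$ is $C\kappa$-close to a diagonal matrix with entries in $[0,1]$, which gives the first estimate.

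Let $u_i$ be the vector $u$ for $l=n$. The composition over $J_i$ is $Ce^{-tn}$-close to the projection $P_iw=w-\zeta_i(w)u_i$. We now choose $\zeta_d,\dots,\zeta_1$, in this order, by the conditions
$$\zeta_i(e_i)=1,\qquad \zeta_i(e_{i'})=0\ \text{ for } i'<i,\qquad \zeta_i(u_{i'})=0\ \text{ for } i'>i.$$
By induction, these covectors are indeed $C\kappa$-close to the coordinate functions. The image of $P_1$ is the span of $u_2,\dots,u_d$. The map $P_i$ annihilates $u_i$ and fixes $u_{i'}$ for $i'>i$. Hence $P_d\cdots P_1=0$, and the second estimate follows.
\end{proof}

From now on $\kappa$, and with it $c$, is fixed. We take $\kappa$ so small that any $d$ vectors $\kappa$-close to $e_1,\dots,e_d$ form a basis in which the coordinates of a vector $w$ do not exceed $2\|w\|$.

\subsection{Passing through one cube}\label{sec:pass}

We keep the above notation and put $Q(s)=\{\|z\|\le s\}$. Fix $\theta\in(0,1/10)$.

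\begin{defin}
A \emph{passage} is a family of diffeomorphisms $h_j$, $j\in J$, of $\rr^d$ that are compactly supported in $\Int Q(1+6\eta)$ and satisfy $\|dh_j(z)w-w\|_j\le\theta\|w\|_j$ for all $z$ and $w$. Its \emph{transition map} $H$ is the composition of the $h_j$ in increasing order of the indices.
\end{defin}

\begin{lem}\label{lem:pass}
There are $t\in(0,1)$ and $n_0$, depending only on $\theta$ and $d$, such that for $n\ge n_0$ the following holds.
\begin{itemize}
\item[a)] There is a passage supported in $Q(1+2\eta)$ with $H=\Pi$ on $Q(1)$.
\item[b)] Let $z_1,\dots,z_s\in\Int Q(1+6\eta)\setminus Q(1+5\eta)$, where $s\ge0$, and let $z_{s+1}\in Q(1+5\eta)$. Then there are a passage with $H=\Pi$ on $Q(1)$ and indices $1=k_1<\dots<k_r\le s+1$ such that
$$H(z_{k_l})=z_{k_{l+1}-1}\ \text{ for } l<r,\qquad H(z_{k_r})=\Pi z_{s+1}.$$
\end{itemize}
\end{lem}

In the application, $z_1,\dots,z_{s+1}$ are the successive visits of an orbit to the largest cube. Statement b) says that the perturbed orbit skips some of these visits and is finally contracted together with $Q(1)$. Steps 2 and 3 below follow the method of \cite{H} and of the appendix to \cite{BC}.

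\begin{proof}
Let $\varphi_1$ be a cut-off function equal to $1$ on $Q(1+\eta)$ and supported in $Q(1+2\eta)$. Let $\varphi_2$ be equal to $1$ on $Q(1+3\eta)$ and supported in $Q(1+4\eta)$. Consider the maps
$$h_j^{(i)}(z)=z-t\,\varphi_i(z)\,\xi_j(z)\,v_j,\qquad i=1,2.$$
By (\ref{eq:cheap}), $\|dh_j^{(i)}w-w\|_j\le Ct\|w\|\le Ct\|w\|_j$, and $Ct\le\theta$ for small $t$. Since $\Pi_j(Q(1))\subset Q(1+\eta)$, the maps $h_j^{(1)}$ give statement a). Let us prove b).

\medskip
\emph{Step 1: the last pass.} By a \emph{pass} we mean a sequence of steps, one for each \emph{level} $j\in J$, in which every step starts where the previous one ends. The last pass goes through the points $q_j=\Pi_jz_{s+1}$. Its step of level $j$ is $q_j\to A_jq_j$, and it ends at $\Pi z_{s+1}$. Note that $\|q_j\|\le1+5.5\eta$.

Call the level $j$ \emph{inner} if $\|q_j\|\le1+3\eta$, and \emph{outer} otherwise. At the inner levels we will use $h_j^{(2)}$, which performs the step of the last pass. At the outer levels we will use $h_j^{(1)}$, and the step of the last pass will be performed separately.

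\medskip
\emph{Step 2: the other passes.} Put
$$\rho(z)=\frac{1+6\eta-\|z\|}{100d}.$$
Let $a_1=z_1$. If $a_k=z_i$ with $i\le s$, let $i'\le s$ be the largest index such that $\|z_{i'}-a_k\|\le\rho(a_k)$, and put $b_k=z_{i'}$ and $a_{k+1}=z_{i'+1}$. We stop on reaching $z_{s+1}$. For the pairs $(a_k,b_k)$ so obtained,
\begin{equation}\label{eq:sep}
\|a_k-a_{k'}\|>\rho(a_k)\quad\text{for }k<k'.
\end{equation}

Let $\bar v_i$ be the mean of the vectors $v_j$, $j\in J_i$. Write $b_k-a_k=\sum_i\tau_i\bar v_i$, where $|\tau_i|\le2\rho(a_k)$. Join $a_k$ to $b_k$ by the pass whose step of level $j\in J_i$ is the translation by $\tau_iv_j/n$. This pass stays within $3d\rho(a_k)$ of $a_k$, and hence outside $Q(1+4.9\eta)$. Its step of level $j$ has length at most $C\rho(a_k)/n$ in the norm $\|\cdot\|_j$.

Together with the last pass, these passes form a \emph{route}. By this we mean a list of passes in which the first one starts at $z_1$, the last one ends at $\Pi z_{s+1}$, and any other pass ends at some $z_i$, the next pass starting at $z_{i+1}$. The indices of the starting points increase along the list.

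\medskip
\emph{Step 3: shortcuts.} Put
$$m=(12d+1)^d,\qquad \Lambda=6/\theta,\qquad \sigma=\tfrac12\Lambda^{-2m-1}.$$
To every step $y\to y'$ of level $j$, except the steps of the last pass at the inner levels, we attach the closed $\|\cdot\|_j$-ball with center $y$ and radius $R=\sigma\rho(y)$. These balls will be called \emph{original}. If $n$ is large and $t$ is small, in terms of $\theta$ and $d$ only, then
\begin{equation}\label{eq:step}
\|y'-y\|_j\le\theta R/2.
\end{equation}
For the last pass this holds because $\rho(q_j)\ge\eta/(200d)$ and the steps have length at most $Ct$.

Suppose that two balls of the same level $j$ meet. Let $y_1\to y_1'$ and $y_2\to y_2'$ be their steps, in the order of the route, and $R_1,R_2$ their radii. Replace these two steps, together with everything between them, by the single step $y_1\to y_2'$. Attach to it the ball with center $y_1$ and radius $\Lambda\max(R_1,R_2)$. The new ball contains the two old ones. It satisfies (\ref{eq:step}), because $\|y_2'-y_1\|_j\le3\max(R_1,R_2)$. We obtain a route with fewer passes, so after finitely many shortcuts the balls of each level are pairwise disjoint.

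Every ball in this process is obtained by merging some number $u$ of original balls of one level, and these belong to different original passes. Let $y_*$ be the center of the largest of them. By induction, the ball contains all these original balls and has radius at most $\Lambda^{u-1}\sigma\rho(y_*)$.

We claim that always $u\le m+1$. Arguing by induction, we may assume that $u\le2m+2$. Then the radius is at most $\rho(y_*)/2$, so
\begin{equation}\label{eq:near}
\text{the ball lies within distance $\rho(y_*)$ of $y_*$ in the norm $\|\cdot\|$.}
\end{equation}
Hence the starting points $a_k$ of the original passes involved, other than the last pass, lie within $5d\rho(y_*)$ of $y_*$. By (\ref{eq:sep}), they are $0.9\rho(y_*)$-separated. So there are at most $m$ of them, which proves the claim. In particular, (\ref{eq:near}) holds for all the final balls.

\medskip
\emph{Step 4: the perturbation.} By (\ref{eq:near}), the final balls lie in $\Int Q(1+6\eta)$. They are disjoint from $Q(1+4\eta)$ at the inner levels and from $Q(1+2\eta)$ at the outer ones. By (\ref{eq:step}), each step $y\to y'$ that has a ball is performed by a diffeomorphism
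$$z\mapsto z+\phi(\|z-y\|_j/R)\,(y'-y)$$
supported in this ball. Here $\phi$ is a cut-off function that equals $1$ near $0$, vanishes on $[1,\infty)$, and satisfies $|\phi'|\le2$.

Let $h_j$ be the composition of these diffeomorphisms of level $j$ with $h_j^{(2)}$ or $h_j^{(1)}$, as prescribed in Step~1. The supports are disjoint, so $(h_j)$ is a passage. It acts on $Q(1)$ as in a), and it performs every step of the final route. This proves b).
\end{proof}

\subsection{A tower for the measure}

We begin the proof of the capture lemma for a non-periodic measure $\mu$. Assume that $\e<1$, put $\theta=\e/10$, take $t$ from Lemma~\ref{lem:pass}, and let
$$0<\chi\le tc/200.$$
Fix $L>1$ with $\|dF^{\pm1}\|\le L$. The integer $N$ below is taken sufficiently large, depending on $F$ and $\mu$. We put
$$\beta=2\chi N,\qquad b=90\chi N,\qquad K=e^{tn}/C,$$
with $C$ as in Lemma~\ref{lem:contr} and $n=\lceil cN\rceil$. Thus $\|\Pi\|\le1/K$. Since $tn\ge200\chi N$, for large $N$ we have
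\begin{equation}\label{eq:K}
\frac{2e^b}K\le\frac\eta{10}\,e^{-b}.
\end{equation}

\subsubsection*{Good points}

Since $\lambda^+(\mu)<\chi$, the function $u(x)=\sup_{l\ge0}\,(\log\|dF^l(x)\|-\chi l)$ is finite $\mu$-almost everywhere. The difference $u\circ F-u$ is bounded, so $u(F^jx)/j\to0$ almost everywhere. Consequently, the measure of the set of points $z$ such that
\begin{equation}\label{eq:good}
\|dF^l(F^jz)\|\le e^\beta\quad\text{whenever } j,l\ge0,\ j+l\le N
\end{equation}
tends to $1$ as $N\to\infty$.

Take a Rokhlin tower of height $N$ with measure close to $1$. One of its levels consists mostly of points satisfying (\ref{eq:good}). Using also that $\mu(Y)=0$, we find a compact set $Z$ of such points for which the sets $Z,F(Z),\dots,F^{N-1}(Z)$ are disjoint from one another and from $Y$, and
\begin{equation}\label{eq:Z}
1/\mu(Z)\le N(1+\chi/\log L).
\end{equation}

\subsubsection*{Charts}

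For $z\in Z$ consider the norms $|w|_j=|dF^j(z)w|$, $0\le j\le N$, on $T_zM$. Apply Lemma~\ref{lem:cheap} to the first $N$ of them. By (\ref{eq:good}), $|w|_l\le e^\beta|w|_j$ for $j\le l$. It follows that
\begin{equation}\label{eq:norms}
\|w\|\le e^\beta|w|_0,\qquad |w|_N\le Ce^\beta\|w\|.
\end{equation}
For the first inequality, use an index $j$ with $r_j=1$. For the second one, expand $w$ in a basis formed by one vector $v_j$ from each group $J_i$, and use that $|v_j|_j\le Cr_j\le C$.

Put $\Phi_j=F^j\circ\exp_z$. Take a ball $U_z\subset T_zM$ around the origin so small that, for all $u,u'\in U_z$ and $j\le N$,
\begin{equation}\label{eq:chart}
|d\Phi_j(u)w-dF^j(z)w|\le\theta|w|_j,\qquad \dist(\exp_zu,\exp_zu')\ge\tfrac12|u-u'|_0,
\end{equation}
and the sets $\Phi_j(U_z)$ have diameter less than $\e$.

Suppose that $h_j$ is compactly supported in $U_z$ and satisfies $|dh_jw-w|_j\le\theta|w|_j$. Then $\Phi_jh_j\Phi_j^{-1}$, extended by the identity, is $\e$-small. Indeed, by (\ref{eq:chart}) its differential moves the vector $v=d\Phi_j(u)w$ by at most $4\theta|w|_j\le8\theta|v|$.

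Cover $Z$ by finitely many small open balls $B_1,B_2,\dots$, each compactly contained in one of the charts $\exp_z(U_z)$. Let $\Sigma$ be the union of their boundaries. By Fubini's theorem, the radii can be chosen so that $\log\dist(\cdot,\Sigma)$ is $\mu$-integrable. The disjoint open sets
$$O_i=B_i\setminus\bigcup_{l<i}\overline{B_l}$$
will be called \emph{cells}. Each cell is equipped with the chart of $B_i$ and with the corresponding norm $\|\cdot\|$. Let $O$ be the union of the cells; then $\mu(O)\ge\mu(Z)$. If the balls are small, the sets $F^j(\overline O)$, $0\le j<N$, are disjoint from one another and from $Y$. We call their union \emph{the tower}.

For $y\in O$ and small $s$, we denote by $Q(y,s)$ the closed cube with center $y$ and radius $s$ in the chart of the cell containing $y$.

\subsubsection*{The return map}

Let $\tau\ge N$ be the first return time to $O$, and $R=F^\tau$ the first return map. It preserves the normalized restriction $\nu$ of $\mu$ to $O$. Put
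$$a(y)=2\beta+\log C+(\tau(y)-N)\log L,$$
with a sufficiently large $C$. By (\ref{eq:norms}) and (\ref{eq:chart}), there is $\delta_0>0$ with the following property:
\begin{equation}\label{eq:lip}
\parbox{0.85\textwidth}{if $e^{a(y)}s\le\delta_0$, then $F^{\tau(y)}$ maps $Q(y,s)$ into $Q(Ry,e^{a(y)}s)$ and is $e^{a(y)}$-Lipschitz on it, for the norms of the cells of $y$ and $Ry$.}
\end{equation}
By Kac's formula and (\ref{eq:Z}), for large $N$ we have
\begin{equation}\label{eq:mean}
\int a\,d\nu\le4\chi N+\log C+\chi N\le6\chi N.
\end{equation}

\subsection{The choice of a loop}\label{sec:loop}

For an integer $T\ge1$ and $y\in O$, define the \emph{gap} $\gamma(y)$ as the smallest $s\le\delta_0$ such that $Q(y,s)$ contains one of the points $F(y),\dots,F^T(y)$. If there is no such $s$, put $\gamma(y)=\delta_0$. Since $\mu$ is not periodic, $\gamma>0$ almost everywhere. By recurrence, $\gamma\to0$ almost everywhere as $T\to\infty$.

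We write $y_k=R^k(y)=F^{T_k}(y)$. We are going to impose three conditions on $y$.

\subsubsection*{The gap does not decrease too fast}

Property (\ref{eq:lip}) implies that $\gamma(Ry)\le e^{a(y)}\gamma(y)$. Indeed, this is trivial if the right-hand side is at least $\delta_0$. Otherwise, apply $F^{\tau(y)}$ to the point $F^m(y)$ that realizes the gap; its image is $F^m(Ry)$.

So the function $\psi=\log\gamma\circ R-\log\gamma$ is bounded from above by $a$. If we truncate $\log\gamma$ from below, the corresponding difference is still at most $a$ and has zero mean. Hence, by Fatou's lemma, $\int|\psi|\,d\nu\le2\int a\,d\nu$.

By (\ref{eq:mean}), $\int(a+|\psi|)\,d\nu\le b/5$. The maximal ergodic theorem now shows that, on a set of $\nu$-measure at least $4/5$,
\begin{equation}\label{eq:temp}
\sum_{l<k}a(y_l)\le bk,\qquad \gamma(y_k)\ge\gamma(y)e^{-bk}\qquad\text{for all }k\ge1.
\end{equation}

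\subsubsection*{The point is not crowded}

Call $y\in O$ \emph{crowded} if, among the points $F(y),\dots,F^T(y)$ that belong to the cell of $y$, there are $S$ points that lie within $3\gamma(y)$ of $y$ and are $\eta\gamma(y)$-separated. Distances are measured in the norm of the cell.

\begin{lem}\label{lem:crowd}
For every $T$, the set of crowded points has $\nu$-measure less than $1/10$.
\end{lem}

\begin{proof}
Fix a cell $O_i$ and a $\mu$-typical point $x$. Let $X$ be the set of the points $F^l(x)$, $0\le l<2T$, that lie in $O_i$. Choose maximal $2^{-s}$-separated subsets $X_s\subset X$, $s\in\mathbb Z$, so that $X_s\subset X_{s+1}$.

Let $Y_s$ be the set of crowded points $y=F^l(x)\in O_i$ with $0\le l<T$ and $2^{-s}\le\gamma(y)<2^{1-s}$. The set $Y_s$ is $2^{-s}$-separated, because the distance between two of its points is at least the gap of the earlier one.

Take $y\in Y_s$. The $S$ points in the definition of crowdedness belong to $X$. They are close to $S$ distinct points of $X_{s+k_*}$, all of which lie within $7\cdot2^{-s}$ of $y$. A cube of radius $7\cdot2^{-s}$ contains at most $15^d$ points of a $2^{-s}$-separated set. Applying this both to $X_s$ and to $Y_s$, we get
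$$(S-15^d)\,|Y_s|\le15^d\,|X_{s+k_*}\setminus X_s|.$$
The sum over $s$ of the right-hand sides is at most $15^dk_*|X|$. Now integrate with respect to $x$ and divide by $T$. The $\mu$-measure of the set of crowded points in $O_i$ turns out to be at most
$$\frac{2\cdot15^d\,k_*}{S-15^d}\,\mu(O_i).$$
It remains to use (\ref{eq:eta}).
\end{proof}

\subsubsection*{The orbit keeps away from the boundaries}

For almost every $y$, the sequence $T_{k+1}/k$ is bounded, and $\frac1l\log\dist(F^ly,\Sigma)\to0$. Moreover, the orbit of $y$ lies in $\supp\mu$. Hence
$$\inf\bigl\{e^{bk}\dist\bigl(F^ly,\ \Sigma\cup(M\setminus W)\bigr)\colon k\ge0,\ T_k\le l\le T_{k+1}\bigr\}>0.$$
Let $C_*$ be a large constant, depending on everything chosen so far except $T$. If $T$ is large, then on a set of $\nu$-measure greater than $9/10$ we have $C_*\gamma(y)<\delta_0$ and
\begin{equation}\label{eq:bd}
\dist\bigl(F^ly,\ \Sigma\cup(M\setminus W)\bigr)>C_*\,\gamma(y)\,e^{-bk}\qquad\text{for }k\ge0,\ T_k\le l\le T_{k+1}.
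\end{equation}

Fix such a $T$. By the three estimates of measure, there is a point $y=y_0\in\supp\mu$ that is not crowded and satisfies (\ref{eq:temp}) and (\ref{eq:bd}). We write $\gamma=\gamma(y_0)$.

\subsubsection*{The cubes}

By (\ref{eq:bd}), the cube $Q(y_0,3\gamma)$ lies in the cell of $y_0$. For the radii $w=(2+25l\eta)\gamma$, $0\le l<S$, consider the shells
$$Q(y_0,(1+7\eta)w)\setminus Q(y_0,(1-\eta)w).$$
They lie in $Q(y_0,3\gamma)$ and are more than $\eta\gamma$ apart from one another. Since $y_0$ is not crowded, one of them contains none of the points $F(y_0),\dots,F^T(y_0)$. Denote its radius $w$ by $w_0$; then $2\gamma\le w_0\le2.5\gamma$.

Let $\ell\ge1$ be the first index with $y_\ell\in Q(y_0,(1+7\eta)w_0)$. By the definition of the gap, $T_\ell\le T$. Therefore
\begin{equation}\label{eq:close}
y_\ell\in Q(y_0,(1-\eta)w_0).
\end{equation}
Define $w_{k+1}=2e^{a(y_k)}w_k/K$. By (\ref{eq:temp}) and (\ref{eq:K}),
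\begin{equation}\label{eq:w}
w_k\le\frac\eta{10}\,w_0\,e^{-bk}\le\frac\eta4\,\gamma\, e^{-bk}\qquad\text{for }k\ge1.
\end{equation}
For $0\le k<\ell$ consider the three concentric cubes
$$D_k=Q(y_k,w_k),\qquad D_k'=Q(y_k,(1+5\eta)w_k),\qquad D_k''=Q(y_k,(1+6\eta)w_k).$$

\begin{lem}\label{lem:cubes}
The cubes $D_k''$ are pairwise disjoint, and each of them lies in one cell. All points of $D_k''$ have the same return time $\tau(y_k)$, and their orbits stay in $W$ until they return.
\end{lem}

\begin{proof}
For $0\le l\le\tau(y_k)$, the diameter of $F^l(D_k'')$ is at most a constant times $e^{a(y_k)}w_k=Kw_{k+1}/2$. The constant depends only on the charts and on $N$. By (\ref{eq:w}), this diameter is less than $C_*\gamma e^{-bk}$ if $C_*$ was chosen large enough. By (\ref{eq:bd}), the connected set $F^l(D_k'')$ lies in $W$ and does not meet $\Sigma$. So it lies either in one cell or outside $O$. This proves everything except the disjointness.

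Cubes in different cells are disjoint. Let $1\le k<k'<\ell$, and suppose that $y_k$ and $y_{k'}$ lie in the same cell. Since $T_{k'}-T_k\le T$, their distance is at least $\gamma(y_k)\ge\gamma e^{-bk}$. By (\ref{eq:w}), this exceeds $2w_k+2w_{k'}$.

Finally, for $1\le k<\ell$ we have $y_k\notin Q(y_0,(1+7\eta)w_0)$ and $2w_k<\eta w_0$. So $D_k''$ does not meet $D_0''$.
\end{proof}

\subsection{The sink and the capture}

The cube $D_0'$ is a neighborhood of a point of $\supp\mu$. Hence the forward orbit of some point $x\in Y$ enters $\bigcup_kD_k'$. Suppose that its first entry is into $D_{k_0}'$, at a point $z_{s+1}$. Let $z_1,\dots,z_s$ be its earlier visits to $\Int D_{k_0}''$, in the order in which they occur.

Identify each $D_k$ with $Q(1)$ by a translation and a homothety; this does not affect the estimates in the definition of a passage. For $k\ne k_0$, take in $D_k''$ the passage of Lemma~\ref{lem:pass}\,a). It is supported in $D_k'$. For $k=k_0$, take the passage of Lemma~\ref{lem:pass}\,b) for the points $z_1,\dots,z_{s+1}$.

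Let $h$ be equal to $\Phi_jh_j\Phi_j^{-1}$ on $F^j(D_k'')$, for all $k$ and all $j\in J$, and to the identity elsewhere. These sets are pairwise disjoint and lie in the tower. So $h$ is $\e$-small and is the identity near $Y$. Put $G=F\circ h$.

An orbit can enter the tower over $D_k''$ only through $D_k''$ itself. After leaving the top of the tower, it does not meet the tower again before it returns to $O$. It follows that, if $H_k$ is the transition map of the $k$-th passage, then
\begin{equation}\label{eq:G}
G^{\tau(y_k)}=F^{\tau(y_k)}\circ H_k\quad\text{on }D_k''.
\end{equation}

\subsubsection*{The sink}

We have $\Pi(D_k')\subset Q(y_k,2w_k/K)$. By (\ref{eq:lip}), which applies because $w_{k+1}<\delta_0$,
\begin{equation}\label{eq:next}
F^{\tau(y_k)}\bigl(\Pi(D_k')\bigr)\subset Q(y_{k+1},w_{k+1}).
\end{equation}
For $k+1<\ell$ the last cube is $D_{k+1}$. For $k+1=\ell$ it lies in $\Int D_0$, by (\ref{eq:close}) and (\ref{eq:w}).

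Since $H_k=\Pi$ on $D_k$, the map $G^{T_\ell}$ sends $D_0$ into its interior. Its Lipschitz constant there is at most
$$\prod_{k<\ell}\frac{e^{a(y_k)}}K\le\Bigl(\frac{e^b}K\Bigr)^{\ell}<1.$$
So $G$ has a sink whose basin contains all the cubes $D_k$. By Lemma~\ref{lem:cubes}, this sink lies in $W$.

\subsubsection*{The capture}

Before it reaches $z_{s+1}$, the $F$-orbit of $x$ meets none of the cubes $D_k'$. So the only perturbations that it can encounter are those in the tower over $D_{k_0}''$.

The point $x$ is outside the tower, so its $G$-orbit coincides with its $F$-orbit up to the point $z_1=z_{k_1}$. Suppose that the $G$-orbit has reached $z_{k_l}$ with $l<r$. By Lemma~\ref{lem:pass}\,b), it leaves the tower along the $F$-orbit of $z_{k_{l+1}-1}$. It then follows this orbit up to the next visit, which is $z_{k_{l+1}}$.

Thus the $G$-orbit of $x$ reaches $z_{k_r}$, and $H_{k_0}(z_{k_r})=\Pi z_{s+1}\in\Pi(D_{k_0}')$. By (\ref{eq:G}) and (\ref{eq:next}), it then enters one of the cubes $D_k$. Hence $x$ is in the basin of the sink. This proves the capture lemma for non-periodic measures.

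\subsection{Periodic measures}

Suppose now that $\mu$ is carried by a hyperbolic periodic orbit $O(q)$; this orbit is disjoint from $Y$. If $O(q)$ is a sink, there is nothing to prove, so we assume that it is not.

Take a small closed neighborhood $U$ of $O(q)$ that is disjoint from $Y$. Forward orbits of points of $Y$ make arbitrarily long stays in $U$. Let $z$ be a limit of the points at which such stays begin. The forward orbit of $z$ lies in $U$, and $F^{-1}(z)\notin\Int U$. Hence $z\in W^s(O(q))\setminus O(q)$.

Apply the connecting lemma at $z$, with $x\in Y$ and $x'=F^{N+1}(z)$. We take $W_1$ so small that $\Delta$ is at a positive distance from $Y$, from $O(q)$, and from the forward orbit of $x'$. After an arbitrarily small perturbation, which is supported away from $Y$ and $O(q)$, we may therefore assume that $x\in W^s(O(q))$.

Let $\lambda\colon[0,\infty)\to[e^{-2\chi},1]$ be a smooth function that equals $e^{-2\chi}$ near $0$, equals $1$ on $[1,\infty)$, and satisfies $|\lambda'|\le4\chi$. In the exponential charts at the points of $O(q)$ put
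$$h_s(u)=\lambda(|u|/s)\,u,\qquad G_s=F\circ h_s.$$
For small $s$ the map $h_s$ is $(\e/2)$-small, provided that $\chi$ is small enough compared with $\e$.

Magnify the charts by the factor $1/s$. As $s\to0$, the maps $G_s$ converge in $C^1$ on compact sets to the model map
$$u\mapsto dF\bigl(\lambda(|u|)\,u\bigr)$$
of $T_{O(q)}M$. Since $\lambda^+(\mu)<\chi$, the zero section is a sink of the model. Consequently, for small $s$ the orbit $O(q)$ is a sink of $G_s$, and in the magnified charts its basin contains a fixed neighborhood of the zero section.

The model orbit of a vector $u$ in the stable space $E^s$ differs from its $dF$-orbit by scalar factors not exceeding $1$. So it tends to zero. Now let $u_s$ be the first point of the orbit of $x$ at distance at most $s$ from $O(q)$. For small $s$ this point lies on the local stable manifold. Hence, along some sequence $s\to0$, the magnified points $u_s/s$ converge to a vector of $E^s$. For small $s$ in this sequence, the point $x$ belongs to the basin of the sink $O(q)$ of $G_s$. The proof of the capture lemma is complete.

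\section{Exponents of individual orbits}\label{sec:exp}

Positive exponents of the measures on $\omega(y)$ do not by themselves imply that $dF^n(y)$ grows. The expansion accumulated during one long stretch of the orbit can be cancelled during the next one, as happens near a tangency. We remove such cancellations by a random perturbation of the differential, in the spirit of L.-S.~Young \cite{Young}.

\begin{prop}\label{prop:exp}
Let $\V\subset\Diff^1(M)$ be an open set on which $\|dG^{\pm1}\|\le L$, let $V\subset M$ be open, and let $\chi>0$. Suppose that (\ref{eq:adm}) holds. Then for a generic $G\in\V$ and Lebesgue almost every $y\in V$,
$$\limsup_{n\to\infty}\frac1n\log\|dG^n(y)\|\ge\chi/2.$$
\end{prop}

This proposition implies Theorem~\ref{thm:main}\,b). Indeed, in the proof of statement a) we may shrink $\V$ to an element of a countable base and replace $\chi$ by a number of the form $1/k$. Then only countably many triples $(\V,V,\chi)$ occur, and we may assume that the generic map $F$ satisfies the conclusion of the proposition for each of them with $F\in\V$.

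\begin{proof}
Put $c_0=\chi/(10\log2L)$. For a ball $D\subset V$ and an integer $n_1$, consider the set of maps $G\in\V$ such that
\begin{equation}\label{eq:open}
\Leb\{y\in D\colon\|dG^n(y)\|>e^{\chi n/2}\text{ for some }n\ge n_1\}>c_0\Leb(D).
\end{equation}
This set is open, and it suffices to show that it is dense in $\V$. Indeed, for a generic $G$ inequality (\ref{eq:open}) then holds for all $n_1$ and for all balls from a countable dense family. So the points $y$ for which $\|dG^n(y)\|>e^{\chi n/2}$ infinitely often fill a proportion at least $c_0$ of every ball in $V$. By the Lebesgue density theorem, they have full measure in $V$.

Take $F\in\V$ with only hyperbolic periodic orbits, a small $\e>0$, and a finite atlas of $M$ whose charts have bounded distortion.

\medskip
\emph{Step 1: a random product.} Consider the random matrix
$$P=\mathrm{Id}+\e A\diag(\cos\varphi_1,\dots,\cos\varphi_d).$$
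Here the entries of $A$ are uniform in $[-1,1]$, the phases $\varphi_l$ are uniform in $[0,2\pi]$, and all these variables are independent. For unit vectors $v$ and $w$ we have
\begin{equation}\label{eq:rand}
\mathbb E\log|\langle w,Pv\rangle|\ge-C_\e,
\end{equation}
with $C_\e$ independent of $v$ and $w$. To see this, choose $i$ and $l$ with $|w_i|,|v_l|\ge d^{-1/2}$. Then $\langle w,Pv\rangle$ is an affine function of $A_{il}$ with slope at least $\e|\cos\varphi_l|/d$ in absolute value, and $\log|\cos|$ is integrable. After increasing $C_\e$, estimate (\ref{eq:rand}) remains true when $P$ acts on a tangent space of $M$ through any chart of the atlas.

Fix $p\in(0,1)$ with $pC_\e<\chi/8$. Let $y\in D$ and $y_i=F^i(y)$. Declare each time $i$ \emph{active} with probability $p$, independently of the others. Let $P_i$ be independent copies of $P$ at the active times, and the identity at the other times. Put
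$$\Psi_n(y)=dF(y_{n-1})P_{n-1}\cdots dF(y_0)P_0.$$

Follow the image of a unit vector. Suppose that $i$ and $i+l$ are consecutive active times. Apply (\ref{eq:rand}) with $w$ equal to the unit vector most expanded by $dF^l(y_i)$. We see that, between these times, the logarithm of the length of our vector increases in expectation by at least $\log\|dF^l(y_i)\|-C_\e$. The two incomplete pieces at the ends of $[0,n]$ have bounded expected length. Therefore
$$\mathbb E\log\|\Psi_n(y)\|\ge\sum_{i<n}f(y_i)-pC_\e n-O(1),\qquad f=\sum_{l\ge1}p^2(1-p)^{l-1}\log\|dF^l\|,$$
where $O(1)$ depends only on $p$, $\e$ and $L$.

The function $f$ is continuous. Since $\sum_lp^2(1-p)^{l-1}l=1$, we have $\int f\,d\mu\ge\lambda^+(\mu)$ for every invariant measure $\mu$. Every limit of the empirical measures of $y$ is carried by $\omega(y)$. So, by (\ref{eq:adm}), the lower limit of the time averages of $f$ along the orbit of $y$ is at least $\chi$.

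Consequently, we can fix $n\ge n_1$ such that $\mathbb E\log\|\Psi_n(y)\|\ge0.75\chi n$ for all $y$ in a subset of $D$ of relative measure greater than $0.9$, whichever charts are used. As $\|\Psi_n(y)\|\le(2L)^n$, for these points
\begin{equation}\label{eq:prob}
\mathbb P\bigl(\|\Psi_n(y)\|>e^{0.6\chi n}\bigr)\ge\frac{0.15\,\chi}{\log2L}.
\end{equation}

\medskip
\emph{Step 2: realization by diffeomorphisms.} The periodic points of $F$ form a countable set. Hence we can find finitely many disjoint open sets $U_\alpha$, each contained in a chart of the atlas, and compact sets $K_\alpha\subset U_\alpha$ with the following property. There is a subset $D'\subset D$ of relative measure greater than $0.8$ on which (\ref{eq:prob}) holds and such that, for $y\in D'$, the points $y_0,\dots,y_{n-1}$ lie in $n$ different sets $K_\alpha$.

Let $\phi_\alpha$ be a cut-off function supported in $U_\alpha$ and equal to $1$ near $K_\alpha$. Independently for each $\alpha$, declare $U_\alpha$ active with probability $p$, and choose $A$ and $\varphi_1,\dots,\varphi_d$ as above. In each active set put
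$$h_s(z)=z+\e s\,\phi_\alpha(z)\,A\bigl(\sin(z_1/s+\varphi_1),\dots,\sin(z_d/s+\varphi_d)\bigr)^T,$$
and let $h_s$ be the identity elsewhere. For small $s$, the $C^1$ distance from $h_s$ to the identity is $O(\e)$, with a constant that depends only on the atlas.

Let $G_s=F\circ h_s$ and $y\in D'$. As $s\to0$, the first $n$ points of the $G_s$-orbit of $y$ converge to $y_0,\dots,y_{n-1}$, uniformly in the random choices. So for small $s$ they lie in the same distinct sets $U_\alpha$, in the region where $\phi_\alpha=1$.

The $i$-th of these points depends only on the choices made in the sets visited before. Given those choices, the phases $z_l/s+\varphi_l$ at this point are uniform modulo $2\pi$. Hence the differentials of $h_s$ along the orbit, read in the charts, have the same joint law as $P_0,\dots,P_{n-1}$. Thus $\|dG_s^n(y)\|$ converges in law to $\|\Psi_n(y)\|$.

By (\ref{eq:prob}), Fatou's lemma and Fubini's theorem, for small $s$ some realization of $G_s$ satisfies (\ref{eq:open}), because $0.8\cdot0.15>0.1$. Since $\e$ is arbitrarily small, the density is proved.
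\end{proof}

\end{document}
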